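# A short proof that uncountably many arcs in $S^3$ have non-isomorphic, indecomposable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Myers proved that there are uncountably many arcs in $S^3$, each wild precisely at its endpoints, whose complements have non-trivial, freely indecomposable, pairwise non-isomorphic fundamental groups. We give a short proof that uses no 3-manifold theory. We tie torus knots into the Fox–Artin arc and kill the square of a meridian. The quotient is an amalgam of finite dihedral groups, and its torsion records which knots were tied. We also give a short proof of Myers' theorem that the group of the Fox–Artin arc is indecomposable.

## 1. Introduction

The *group* of an arc $A\subset S^3$ is $\pi_1(S^3-A)$. An arc is *wild* at a point if it is not locally tame there. A group is *indecomposable* if it is not a free product of two non-trivial groups. Answering two questions of Ancel, Myers proved the following [M, Theorems 5.1 and 3.1].

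**Theorem 1.** *There is a family of $2^{\aleph_0}$ arcs $A_i$ in $S^3$ such that:*

1. *$\pi_1(S^3-A_i)$ is non-trivial and indecomposable;*
2. *$\pi_1(S^3-A_i)\cong\pi_1(S^3-A_j)$ if and only if $i=j$;*
3. *$A_i$ is wild precisely at its endpoints.*

**Theorem 2.** *The group of the Fox–Artin arc is indecomposable.*

**Previous work.** Fox and Artin [FA] computed the group of their arc and showed that it is non-trivial. Uncountable families of wild arcs distinguished by their embedding types have long been known; see, for example, McPherson [Mc]. Theorem 1 requires the abstract groups to differ, and the only earlier proof I know is that of Myers. It uses:

- his existence theorem for "excellent" 1-manifolds and a gluing lemma for excellent 3-manifolds;
- the sphere theorem;
- the Jaco–Shalen–Johannson theory of characteristic submanifolds;
- an analysis of embeddings between torus knot groups.

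His proof of Theorem 2 uses a branched covering, the equivariant loop theorem and a long cut-and-paste argument.

There are also deep general results that bear on indecomposability. A free product of two non-trivial groups is not the normal closure of one element if the factors are locally indicable (Brodskiĭ, Howie, Short) or, more generally, left-orderable (Chen–Lodha); see [CL]. These results do not distinguish groups from one another, and we do not use them.

**What is new.** The theorems are Myers'. What is new is the family of arcs used for Theorem 1, and the two proofs, which need none of the tools above. The proof of Theorem 1 rests on three observations.

- Killing the square of a meridian turns the Fox–Artin group into an amalgam of dihedral groups of order 8. Tying in a $(2,p)$ torus knot adds a dihedral group of order $2p$ to the amalgam.
- An isomorphism need not preserve meridians, but a countable group has only countably many candidates for the image of one. So we never have to recognize the meridian, or the knots, inside the abstract group.
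- A meridian normally generates the group, and a single torus knot forces it into a factor of any free splitting.

Myers distinguishes all the members of his family. We show instead that each isomorphism class contains only countably many members of ours, and we keep one from each class. This gives Theorem 1 as stated, with the same cardinality.

**Borrowed ideas.** Labelling arcs by torus knots indexed by primes is Myers' idea. Tying an infinite sequence of local knots in an arc goes back to Wilder; see [FH]. For tame knots, the quotient by the square of a meridian is the familiar $\pi$-orbifold group [BZ]. The counting argument is the usual one for passing from marked groups to isomorphism classes.

## 2. Classical facts used

We write $[a,b]=a^{-1}b^{-1}ab$, and $\langle\!\langle g\rangle\!\rangle$ for the normal closure of $g$.

All our arcs are locally polygonal away from their endpoints. A *meridian* is the class of a small circle around a straight piece of the arc, joined to the base point by a path. Sliding the circle along the arc shows that any two meridians are conjugate up to inversion.

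Besides van Kampen's theorem, we use two Wirtinger presentations and two textbook facts about groups.

**(A) The Fox–Artin presentation** [FA, Example 1.1]. The Fox–Artin arc $A$ is locally polygonal except at its endpoints, and
$$\pi_1(S^3-A)=\langle\, c_n\ (n\in\mathbb Z)\mid c_{n-1}c_nc_{n+1}=c_nc_{n+1}c_{n-1}c_n\ \ (n\in\mathbb Z)\,\rangle ,$$
where the $c_n$ are meridians. We do not assume that this group is non-trivial. (Myers draws the mirror image of $A$, which has the same group.)

**(B) Torus knot groups.** For odd $p=2k+1\ge3$, the group of the $(2,p)$ torus knot is
$$K_p=\langle\, m,t\mid (mt)^km=t(mt)^k\,\rangle ,$$
where $m$ is a meridian, with either orientation.

Three properties follow at once.

- The relation says that $t$ is conjugate to $m$.
- Given $m^2=t^2=1$, the relation becomes $(mt)^p=1$. So $K_p/\langle\!\langle m^2\rangle\!\rangle$ is dihedral of order $2p$, and $K_p$ is non-abelian.
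- The elements $w=(mt)^km$ and $mt$ generate $K_p$ and satisfy $w^2=(mt)^p$, so $(mt)^p$ is central. Both $m$ and $(mt)^p$ have infinite order, as the homomorphism $m,t\mapsto 1\in\mathbb Z$ shows.

**(C) Tree products** [S, Chapter I, §4]. Take a tree with a group at each vertex and, for each edge, an isomorphism between subgroups of the groups at its two ends. The *tree product* is the free product of the vertex groups modulo these identifications. Every vertex group embeds in the tree product, and every element of finite order is conjugate into a vertex group.

**(D) Subgroups with centre.** A non-abelian subgroup of $L*M$ with non-trivial centre is conjugate into $L$ or $M$. Indeed, by Kurosh's theorem [S, Chapter I, §5.5], it is a free product of infinite cyclic groups and conjugates of subgroups of $L$ and $M$. There is only one non-trivial factor, since a free product of two non-trivial groups has trivial centre.

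## 3. Proof of Theorem 1

### Step 1. The arcs and their groups

Choose pairwise disjoint small cubes $B_p$, one for each odd prime $p$. Choose them so that each meets $A$ in a single straight segment through its centre, and so that they shrink to an endpoint of $A$ as $p\to\infty$.

Let $P$ be a set of odd primes. For each $p\in P$, replace $A\cap B_p$ by a properly embedded polygonal arc in $B_p$ that has the same ends and is tied in a $(2,p)$ torus knot. Since the diameters of the cubes tend to zero, the result is an arc $A_P$. It is locally polygonal except at its endpoints. Put $G_P=\pi_1(S^3-A_P)$.

The cubes form a locally finite family away from the endpoints, and $B_p-A$ deformation retracts to the annulus $\partial B_p-A$. So deleting the interiors of the $B_p$, $p\in P$, from $S^3-A$ does not change its fundamental group. We obtain $S^3-A_P$ by gluing in the spaces $B_p-A_P$, whose groups are the $K_p$, along these annuli. The core of each annulus is a meridian on both sides.

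With suitable base paths, van Kampen's theorem therefore identifies the meridian $m$ of each $K_p$ with $c_0$. Writing $m=c_0$, we get
$$G_P=\left\langle\, c_n,\ t_p\ \middle|\ \begin{array}{ll} c_{n-1}c_nc_{n+1}=c_nc_{n+1}c_{n-1}c_n & (n\in\mathbb Z)\\ (mt_p)^km=t_p(mt_p)^k & (p=2k+1\in P)\end{array}\right\rangle. \tag{1}$$
In particular, $G_P$ is countable.

Abbreviate $(c_{n-1},c_n,c_{n+1})$ to $(a,b,c)$. The relation $abc=bcab$ is equivalent to each of the following:
$$ab=(bc)^{-1}a\,(bc),\qquad c=(ab)^{-1}(bc)(ab),\qquad b=[a,bc]. \tag{2}$$
The first two forms, taken for all $n$, show that $c_n$, $c_nc_{n+1}$ and $c_{n+1}$ are conjugate. Together with (B), this gives:
$$\text{all the elements } c_n,\ c_nc_{n+1},\ t_p \text{ are conjugate to } m \text{ in } G_P. \tag{3}$$

### Step 2. Killing the square of the meridian

**Lemma 3.** *Let $Q_P=G_P/\langle\!\langle m^2\rangle\!\rangle$. Then $m\neq1$ in $Q_P$, and an odd prime $p$ is the order of an element of $Q_P$ if and only if $p\in P$.*

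*Proof.* By (3), we obtain $Q_P$ by adding the relations $c_n^2=(c_nc_{n+1})^2=t_p^2=1$ to (1). Given these, $b$ commutes with $a$ and $c$, so the relation $b=[a,bc]$ becomes $b=(ac)^2$. Thus $Q_P$ has the defining relations
$$c_n^2=(c_nc_{n+1})^2=1,\qquad c_n=(c_{n-1}c_{n+1})^2,\qquad t_p^2=(mt_p)^p=1. \tag{4}$$

Three consecutive generators $(a,b,c)=(c_{n-1},c_n,c_{n+1})$, with the relations in (4) that involve only them, present the group
$$D_n=\langle\, a,b,c\mid a^2=b^2=c^2=(ab)^2=(bc)^2=1,\ b=(ac)^2\,\rangle .$$
This is the dihedral group $\langle a,c\mid a^2=c^2=(ac)^4=1\rangle$ of order 8, and $b$ is its central involution. Its subgroups $\langle a,b\rangle$ and $\langle b,c\rangle$ are Klein four-groups.

Hence (4) presents the following tree product.

- The groups $D_n$, $n\in\mathbb Z$, lie along a line, and $D_n$ is joined to $D_{n+1}$ along the four-group $\langle c_n,c_{n+1}\rangle$.
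- For each $p\in P$, the dihedral group $\langle m,t_p\mid m^2=t_p^2=(mt_p)^p=1\rangle$ of order $2p$ is joined to $D_0$ along the group $\langle m\rangle$ of order 2.

The vertex groups have orders $8$ and $2p$ with $p\in P$, so both assertions follow from (C). ∎

### Step 3. Non-triviality and wildness

By Lemma 3, $m\ne1$ in $G_P$, so $G_P$ is non-trivial.

The arc $A_P$ is locally polygonal, hence locally tame, at its interior points. Suppose it were locally tame at an endpoint. That endpoint would have an open neighbourhood $N$ with $(N,N\cap A_P)$ homeomorphic to $(\mathbb R^3,\text{a closed straight ray})$. Then $N-A_P$ would be simply connected. It contains a small meridian circle, so we would have $m=1$, a contradiction. Thus $A_P$ is wild precisely at its endpoints.

### Step 4. Indecomposability for $P\neq\emptyset$

We first check that (1) is also a tree product, over the same tree as in Step 2. By the last form in (2), the group
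$$F_n=\langle\, a,b,c\mid abc=bcab\,\rangle$$
is free on $a$ and $d=bc$, and $b=[a,d]$ commutes with neither $a$ nor $d$. Two non-commuting elements of a free group are a free basis of the subgroup they generate. So $(a,b)$ and $(b,c)$ are free bases of subgroups of $F_n$, and we may join $F_n$ to $F_{n+1}$ along the free group $\langle c_n,c_{n+1}\rangle$. Since $m$ has infinite order in $F_0$ and in $K_p$, we may join each $K_p$, $p\in P$, to $F_0$ along $\langle m\rangle$. The resulting tree product has presentation (1). By (C), $K_p$ embeds in $G_P$ for every $p\in P$.

Now suppose that $G_P=L*M$, and pick $p\in P$. By (B) and (D), $K_p$ is conjugate into a factor, say $L$. The retraction $G_P\to M$ then kills $m$. By (3) it kills every generator, so $M=1$.

### Step 5. Counting

Let $\Gamma$ be a countable group. If $\varphi\colon G_P\to\Gamma$ is an isomorphism, then by Lemma 3, $P$ is the set of odd primes that are orders of elements of
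$$\Gamma/\langle\!\langle\varphi(m)^2\rangle\!\rangle .$$
So $P$ is determined by the single element $\varphi(m)\in\Gamma$. Hence only countably many sets $P$ satisfy $G_P\cong\Gamma$.

There are $2^{\aleph_0}$ non-empty sets of odd primes, so their groups $G_P$ fall into $2^{\aleph_0}$ isomorphism classes. Choose one non-empty $P$ for each class. The corresponding arcs $A_P$ satisfy part 2 of Theorem 1, and by Steps 3 and 4 they satisfy parts 1 and 3. ∎

## 4. Proof of Theorem 2

This section is not needed for Theorem 1. When $P=\emptyset$, there is no torus knot to force $m$ into a free factor, and we use the following lemma instead. Its proof is a standard kind of computation with axes in trees; compare [CM, §1].

**Lemma 4.** *If $a$, $d$ and $[a,d]$ are all conjugate in $L*M$, then $a$ is conjugate into $L$ or $M$.*

*Proof.* We recall the basic facts from [S, Chapter I, §§4.1 and 6.4]. The group $L*M$ acts without inversions on a tree. Edge stabilizers are trivial, and vertex stabilizers are the conjugates of $L$ and $M$. An element $g$ that fixes no vertex translates a unique line, its *axis*, through a distance $\|g\|>0$. This distance is a conjugacy invariant. We orient the axis in the direction of translation.

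We use the following observation twice.

> $(*)$ Let $\gamma$ be an edge path of positive length from a vertex $x$ to $gx$. If $\gamma$ followed by $g\gamma$ has no backtracking, then the paths $g^n\gamma$ form the axis of $g$, so $\|g\|$ is the length of $\gamma$.

Suppose that $a$ fixes no vertex, and put $\ell=\|a\|=\|d\|=\|[a,d]\|>0$. Let $X$ be the axis of $a$. Then $a'=d^{-1}ad$ has axis $X'=d^{-1}X$.

*Claim: $X$ and $X'$ have no oriented edge in common.* If $e$ were such an edge, then $e$ and $de$ would be distinct, positively oriented edges of $X$. Apply $(*)$, with $g=d$ or $d^{-1}$, to the positively oriented segment of $X$ between their initial vertices. It shows that this segment has length $\|d\|=\ell$. Hence $de=a^{\pm1}e$. Edge stabilizers are trivial, so $d=a^{\pm1}$ and $[a,d]=1$. This contradicts $\ell>0$ and proves the claim.

Let $\beta$ be a shortest path from $X$ to $X'$, running from a vertex $x$ to a vertex $x'$. It is a single vertex if the axes meet. Put $g=a'a^{-1}$, which is conjugate to $a^{-1}a'=[a,d]$. Let $\gamma$ be the path
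$$ax\ \longrightarrow\ x\ \longrightarrow\ x'\ \longrightarrow\ a'x'\ \longrightarrow\ a'x=g(ax)$$
that runs backwards along $X$, then along $\beta$, then forwards along $X'$, then backwards along $a'\beta$. The path $g\gamma$ begins by running backwards along $a'X$.

We check that $\gamma$ followed by $g\gamma$ has no backtracking.

- Suppose $\beta$ has positive length. It shares no edge with $X$ or $X'$, and so $a'\beta$ shares no edge with $a'X$ or $a'X'=X'$. Hence there is no backtracking.
- Suppose $x=x'$. Backtracking at $x$ would mean that $X$ and $X'$ leave $x$ by the same edge. Backtracking at $a'x$ would mean that they enter $x$ by the same edge. The claim excludes both.

By $(*)$, $\|g\|\ge2\ell$. This contradicts $\|g\|=\|[a,d]\|=\ell$. So $a$ fixes a vertex. ∎

*Proof of Theorem 2.* Suppose that $\pi_1(S^3-A)=G_\emptyset=L*M$. Take $a=c_{-1}$ and $d=c_0c_1$. By (2) and (3), the elements $a$, $d$ and $[a,d]=c_0$ are all conjugate to $m$. By Lemma 4, $m$ is conjugate into a factor, say $L$. As in Step 4, the retraction onto $M$ kills every generator, so $M=1$. ∎
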